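\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dloc}{\D_{\mathrm{loc}}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cv}[1]{\underset{#1}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the tightness criterion\\ for the local Skorokhod topology}
\author{Claude}
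\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}~Gradinaru and Haugomat characterised tightness, for laws of cadlag processes which may explode, by a condition on three stopping times. We give a short proof of their theorem and of the topological results on which it rests. Pairing a path with its closest approach to infinity so far turns the local Skorokhod space into a closed subset of an ordinary Skorokhod space. The stopping time condition is then tested on a single sequence of exit times.}

\smallskip
{\small\noindent{\bf MSC2020 Subject Classification:}~Primary 60B10; Secondary 60F17, 60G40}

\section{Introduction}

Limit theorems for processes with unbounded coefficients must allow the limit to explode. It is not enough to add a point at infinity and use the usual Skorokhod topology, because the approximating paths may come back from far away. For instance, the real paths
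\[
x^k_s=\big(|1-s|+1/k\big)^{-1}
\]
follow $x_s=(1-s)^{-1}$ up to its explosion at time $1$, but they do not stay near infinity afterwards.

Gradinaru and Haugomat \cite{GH17a} introduced a local Skorokhod topology for which such sequences converge, and applied it to martingale problems in \cite{GH17b}. Their main result, Theorem 2.15 of \cite{GH17a}, is a necessary and sufficient condition for tightness, in the spirit of the sufficient condition of Aldous \cite{Al78}. Its proof has a topological part and a probabilistic part, and the purpose of this note is to simplify both.

The topological part of \cite{GH17a} rebuilds Skorokhod's theory in the local setting. It uses two families of pseudo-metrics and their comparison, a five-step proof of completeness, an approximation by step functions and a separate study of the Borel sets. We replace all of these by one map,
\[
x\longmapsto\Big(x_s,\ \inf_{r\leq s}\rho(x_r,\Delta)\Big)_{s\geq0},
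\]
where $\rho(\cdot,\Delta)$ is the distance to infinity and all pairs with second coordinate $0$ are identified. Once a path has come close to infinity, its image stays close to one point, whatever the path does next. The map is a homeomorphism onto a closed subset of the ordinary Skorokhod space over a compact cone, where textbook results apply. The idea of combining a running extremum with a cone is due to Chandra, Chevyrev, Hairer and Shen (see \S1.5.1 of \cite{CCHS22}), who use it to metrise continuous paths with blow-up. What we add is that, for cadlag paths, it yields exactly the local Skorokhod topology and its compact sets. Other embeddings between path spaces appear in Remark 2.11 of \cite{GH17a}, after the topology has been constructed.

In the probabilistic part we keep the plan of \cite{GH17a}, which goes back to \cite{Al78} (see also Billingsley \cite{Bi99}, Theorem 16.10): bound the number of successive exit times from small balls, then separate them. The filtration is not right-continuous, and at the exit times of \cite{GH17a} the process may have jumped back to the centre of the ball. This is handled there with an auxiliary family of stopping times, error terms in each estimate and three passages to the limit. We choose each radius outside a countable set, and these complications disappear. Such a choice of levels is a standard way to make exit times continuous (see Jacod and Shiryaev \cite{JS03}, Chapter VI). We write the counting step as a sum of indicators, as do Szymanski and Wunderlich \cite{SzW26} in their characterisation of $M_1$ tightness under the usual conditions. For a related sufficient condition without explosion, see S{\o}jmark and Wunderlich \cite{SoW23}, Proposition 7.1.

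No result of \cite{GH17a} and no tightness criterion is assumed. We quote only three classical facts on cadlag paths in a compact metric space, stated in \S\ref{secGlobal}. Section \ref{secPaths} gives the statements and the probabilistic argument. The embedding is studied in Section \ref{secLift}, and Section \ref{secProofs} derives the topological statements from it.

\section{Path space and tightness}\label{secPaths}
\subsection{Cadlag paths with explosion}

Throughout, $S$ is a second countable, locally compact Hausdorff space and $S^\Delta=S\cup\{\Delta\}$ is its one-point compactification, with $\Delta$ isolated when $S$ is compact. We write $A\Subset U$ if $A$ lies in a compact subset of $U$. Let $d$ be any metric inducing the topology of $S$. We extend it by
\[
d(a,\Delta)=d(\Delta,a):=\infty\quad(a\in S),\qquad d(\Delta,\Delta):=0.
\]
This convention does not affect the topology of $S^\Delta$.

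\begin{definition}[Local path space]
A map $x:\R_+\to S^\Delta$ belongs to $\Dloc(S)$ if, for some $\xi(x)\in[0,\infty]$,
\begin{itemize}
\item on $[0,\xi(x))$ it is right-continuous, with values and left limits in $S$;
\item on $[\xi(x),\infty)$ it equals $\Delta$;
\item it has a left limit at $\xi(x)$ whenever $0<\xi(x)<\infty$ and $\{x_s\}_{s<\xi(x)}\Subset S$.
\end{itemize}
We set $I(x):=\{t\in\R_+:\{x_s\}_{s<t}\Subset S\}$.
\end{definition}

Thus $I(x)=[0,\xi(x)]$ if $\xi(x)<\infty$ and $\{x_s\}_{s<\xi(x)}\Subset S$, and $I(x)=[0,\xi(x))$ otherwise.

Let $X$ be the canonical process, with $X_\infty:=\Delta$ and $\xi:=\xi(X)$. Put $J_s:=d(X_{s-},X_s)$ for $0<s<\xi$, and $J_s:=\infty$ for all other $s$. Laws are defined on $\Fc:=\sigma(X_s,\,s\geq0)$. Stopping times refer to $\Fc_t:=\sigma(X_s,\,s\leq t)$, which is neither completed nor made right-continuous. For $U\subset S$ open,
\[
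\tau^U:=\inf\{s\geq0: X_s\notin U\text{ or }X_{s-}\notin U\}\leq\xi\qquad(X_{0-}:=X_0)
\]
is a stopping time. Indeed, $\tau^U>t$ means that $\{X_s\}_{s\leq t}\Subset U$, and this can be tested at $t$ and at the rational times before $t$, along a compact exhaustion of $U$.

\subsection{The local topology and the tightness criterion}

Let $\widetilde\Lambda$ be the set of increasing bijections of $\R_+$, and $\Lambda$ the subset of locally bi-Lipschitz ones. We write $\|\cdot\|_t$ for the essential supremum norm on $[0,t]$. The next two theorems are Theorems 2.6--2.7 and Theorem 2.13 (with Proposition 2.12 ii)) of \cite{GH17a}. They are proved in Section \ref{secProofs}.

\begin{theorem}[The local topology]\label{thmTop}
For $x^k,x\in\Dloc(S)$, consider the condition
\begin{equation}\label{eqConv}
\sup_{s<t}d\big(x_s,x^k_{\lambda^k_s}\big)\cv{k\to\infty}0\qquad\text{and}\qquad x^k_{\lambda^k_t}\cv{k\to\infty}x_t\ \text{ in }S^\Delta.
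\end{equation}
Exactly one Polish topology on $\Dloc(S)$ makes $x^k\to x$ equivalent to each of the following:
\begin{enumerate}
\item[a)] there are $\lambda^k\in\Lambda$ such that, for all $t\in I(x)$, \eqref{eqConv} holds and $\|\log\dot\lambda^k\|_t\to0$;
\item[b)] there are $\lambda^k\in\widetilde\Lambda$ such that, for all $t\in I(x)$, \eqref{eqConv} holds and $\|\lambda^k-\id\|_t\to0$.
\end{enumerate}
This \emph{local Skorokhod topology} is independent of $d$, and its Borel $\sigma$-algebra is $\Fc$.
\end{theorem}

Note that \eqref{eqConv} forces $\lambda^k_t\leq\xi(x^k)$ for large $k$, by our convention on $d$.

A \emph{$\delta$-subdivision} is a sequence $0=t_0<\dots<t_N<\infty$, $N\geq0$, whose \emph{cells} $[t_i,t_{i+1})$ are all longer than $\delta$. The \emph{oscillation} of a path on it is the largest diameter of the image of a cell, or $0$ if $N=0$. For $t\geq0$ and $K\subset S$ compact, let $\omega'_{t,K,x}(\delta)\in[0,\infty]$ be the infimum of the $d$-oscillation of $x$ over the $\delta$-subdivisions such that
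\begin{equation}\label{eqEnd}
t_N\leq\xi(x)\qquad\text{and}\qquad(t_N,x_{t_N})\notin[0,t]\times K.
\end{equation}
This modulus is non-decreasing in $t$, $K$ and $\delta$.

\begin{theorem}[Compactness]\label{thmComp}
A set $D\subset\Dloc(S)$ has compact closure if and only if
\[
\sup_{x\in D}\omega'_{t,K,x}(\delta)\cv{\delta\to0}0\qquad\text{for all $t\geq0$ and all compact $K\subset S$.}
\]
Moreover, $x\mapsto\omega'_{t,K,x}(\delta)$ is upper semi-continuous, hence measurable.
\end{theorem}

We come to the main result. To times $\tau_1\leq\tau_2\leq\tau_3\leq\xi$ we attach
\begin{equation}\label{eqR}
R:=\begin{cases}
d(X_0,X_{\tau_2})&\text{if }\tau_1=0,\\
d(X_{\tau_1},X_{\tau_2})\wedge d(X_{\tau_2},X_{\tau_3})&\text{if }0<\tau_1<\tau_2,\\
J_{\tau_2}\wedge d(X_{\tau_2},X_{\tau_3})&\text{if }0<\tau_1=\tau_2.
\end{cases}
\end{equation}

\begin{theorem}[Tightness; Theorem 2.15 of \cite{GH17a}]\label{thmTight}
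Let $\Pcal$ be any family of probability measures on $\Dloc(S)$. These three properties are equivalent:
\begin{enumerate}
\item $\Pcal$ is tight;
\item for every $t\geq0$, $\eps>0$ and compact $K\subset S$,
\[
\sup_{\Pbf\in\Pcal}\Pbf\big(\omega'_{t,K,X}(\delta)\geq\eps\big)\cv{\delta\to0}0;
\]
\item for every $t\geq0$, $\eps>0$ and open $U\Subset S$,
\[
\alpha(\eps,t,U,\delta):=\sup_{\Pbf\in\Pcal}\ \sup_{\tau_1\leq\tau_2\leq\tau_3\leq(\tau_1+\delta)\wedge t\wedge\tau^U}\Pbf(R\geq\eps)\cv{\delta\to0}0,
\]
where $\tau_1,\tau_2,\tau_3$ range over stopping times.
\end{enumerate}
\end{theorem}

\begin{remark}
1) In \cite{GH17a}, $R$ is defined by six cases. They are recovered from \eqref{eqR} by substituting $d(a,\Delta)=\infty$ and $d(\Delta,\Delta)=0$.\\
2) The Aldous criterion with two stopping times (Proposition 2.14 of \cite{GH17a}) follows. Indeed, $R\leq d(X_{\tau_1},X_{\tau_2})\vee d(X_{\tau_2},X_{\tau_3})$, and the finitely many laws which that criterion discards form a tight family, so they satisfy property 3.
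\end{remark}

The following lemma provides exit times at which the process has really moved.

\begin{lemma}\label{lmExit}
Given a law $\Pbf$, a number $\eps>0$ and a stopping time $\sigma$, there is a stopping time $\sigma'\geq\sigma$, with $\sigma'>\sigma$ on $\{\sigma<\infty\}$, such that
\[
d(X_\sigma,X_s)<2\eps\ \text{ for }\sigma\leq s<\sigma',\qquad
d(X_\sigma,X_{\sigma'})\geq\eps\ \text{ $\Pbf$-a.s.\ on }\{\sigma'<\infty\}.
\]
\end{lemma}

\begin{proof}
The $[0,\infty]$-valued processes $Y_s:=d(X_{\sigma\wedge s},X_s)$ and $M_s:=\sup_{r\leq s}Y_r$ are adapted and right-continuous, and they vanish for $s\leq\sigma$. A distribution has countably many atoms, so we can pick $c\in(\eps,2\eps)$ with $\Pbf(M_q=c)=0$ for all rational $q\geq0$. Let $\sigma':=\inf\{s:M_s\geq c\}$. Then $\{\sigma'\leq s\}=\{M_s\geq c\}\in\Fc_s$, and $Y<c$ on $[0,\sigma')$. If $\sigma'<\infty$ and $Y_{\sigma'}<c$, then $Y<c$ on $[0,q]$ for some rational $q>\sigma'$, so $M_q=c$. This has probability zero.
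\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTight}]~

\noindent$1\Leftrightarrow2$. If $\Pcal$ is tight, apply Theorem \ref{thmComp} to a compact set having mass at least $1-\eta$ under every $\Pbf\in\Pcal$, where $\eta>0$ is arbitrary. Conversely, take increasing compact sets $K_n$ whose interiors cover $S$. Choose $\delta_n$ so that $G_n:=\{\omega'_{n,K_n,X}(\delta_n)<1/n\}$ has mass at least $1-2^{-n}\eta$ under every $\Pbf\in\Pcal$. Then $\bigcap_{n\geq1}G_n$ has mass at least $1-\eta$, and its closure is compact by Theorem \ref{thmComp}.

\medskip\noindent$2\Rightarrow3$. It suffices to show that $R\leq\omega'_{t,\overline U,X}(\delta)$ for the triples in property 3. Take a $\delta$-subdivision satisfying \eqref{eqEnd} with $K=\overline U$, so that $\tau_3\leq t\wedge\tau^U\leq t_N$. We may assume $R>0$. If $\tau_1=0$, then $0<\tau_2\leq\delta$, so $0$ and $\tau_2$ lie in the first cell. If $\tau_1>0$, then $\tau_2<\tau_3$, and $[\tau_1,\tau_3]$ contains at most one $t_i$. Either $(\tau_2,\tau_3]$ contains none, and then $\tau_2,\tau_3$ share a cell, or $[\tau_1,\tau_2]$ contains none, and then it lies in the interior of a cell. In each case $R$ is at most the oscillation.

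\medskip\noindent$3\Rightarrow2$. Fix $t$, $K$ and an open set $U$ with $K\subset U\Subset S$. Let $\eps>0$ be small enough that $\{a\in S:d(a,K)\leq2\eps\}\subset U$, and write $\alpha(h):=\alpha(\eps,t+1,U,h)$. We claim that
\begin{equation}\label{eqMain}
\Pbf\big(\omega'_{t,K,X}(\delta)>7\eps\big)\leq2\alpha(h)+4p\,\alpha(2\delta)
\end{equation}
for all $\Pbf\in\Pcal$, all $h,\delta\in(0,1/2]$ and all integers $p>2t/h$. Property 2 follows by choosing first $h$, then $p$, then $\delta$.

Fix $\Pbf$. Put $\sigma_0:=0$ and $\sigma_{n+1}:=\sigma_n'$ as in Lemma \ref{lmExit}, and let
\[
N:=\inf\{n\geq0:(\sigma_n,X_{\sigma_n})\notin[0,t]\times K\}.
\]
If $n<N$, the path stays within $2\eps$ of $K$ before $\sigma_{n+1}$, so $\sigma_{n+1}\leq\tau^U$. For $0<h\leq1$, each of the events
\begin{align*}
A_n(h)&:=\{n+1<N,\ \sigma_{n+2}-\sigma_n\leq h\},\\
B_n(h)&:=\{n<N,\ \sigma_{n+1}-\sigma_n\leq h,\ J_{\sigma_n}\geq\eps\}
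\end{align*}
has probability at most $\alpha(h)$. To see this, use the triple $(\sigma_n,\sigma_{n+1},\sigma_{n+2})$ for $A_n$, the triple $(\sigma_n,\sigma_n,\sigma_{n+1})$ for $B_n$ with $n\geq1$, and $(0,\sigma_1,\sigma_1)$ for $B_0$. Truncating the three times at $(\sigma_n+h)\wedge(t+1)\wedge\tau^U$ gives a triple allowed in $\alpha(h)$. On the event in question the truncation changes nothing, and $R\geq\eps$ almost surely.

If $N>2p$, then $\sigma_{2p}\leq t$, so at most $t/h<p/2$ of the differences $\sigma_{2j+2}-\sigma_{2j}$, $0\leq j<p$, exceed $h$. Therefore
\[
\frac p2\,\ind_{\{N>2p\}}\leq\sum_{j=0}^{p-1}\ind_{A_{2j}(h)},\qquad\text{and so}\qquad\Pbf(N>2p)\leq2\alpha(h).
\]

Thus, outside an event of probability at most $2\alpha(h)+4p\,\alpha(2\delta)$, we have $N\leq2p$ and none of the events $A_n(2\delta)$, $B_n(2\delta)$, $n<2p$, occurs. Consider such a path and the cells $C_n:=[\sigma_n,\sigma_{n+1})$, $n<N$. If $\sigma_N=\infty$, end the last cell at $t+1$ instead. The image of each cell has diameter at most $4\eps$. Call a cell short if its length is at most $\delta$. If $C_n$ is short, then $J_{\sigma_n}<\eps$ because $B_n(2\delta)$ fails. In particular $n\geq1$, and $C_{n-1}$ is not short because $A_{n-1}(2\delta)$ fails. For $r\in C_{n-1}$ and $s\in C_n$ we then have
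\[
d(X_r,X_s)\leq d(X_r,X_{\sigma_n-})+J_{\sigma_n}+d(X_{\sigma_n},X_s)\leq4\eps+\eps+2\eps.
\]
Merging each short cell with its predecessor therefore gives a $\delta$-subdivision which satisfies \eqref{eqEnd} and has oscillation at most $7\eps$. This proves \eqref{eqMain}.
\end{proof}

\section{Lifted paths and Skorokhod topologies}\label{secLift}
\subsection{Definition and properties of the lift}

Fix a metric $\rho\leq1$ inducing the topology of $S^\Delta$. For every compact $K\subset S$ and $\eps>0$ there is $\eta\in(0,\eps]$ such that
\begin{equation}\label{eqUnif}
a\in K,\quad b\in S^\Delta,\quad d(a,b)\wedge\rho(a,b)<\eta\quad\Longrightarrow\quad d(a,b)\vee\rho(a,b)<\eps.
\end{equation}
This follows from compactness: if $a_k\to a\in K$ and one of the two distances between $a_k$ and $b_k$ tends to $0$, then $b_k\to a$, so both do. Consequently, for $t\in I(x)$, condition \eqref{eqConv} is equivalent to
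\begin{equation}\label{eqConvRho}
\sup_{s\leq t}\rho\big(x_s,x^k_{\lambda^k_s}\big)\cv{k\to\infty}0.
\end{equation}

Let $E$ be the cone obtained from $S^\Delta\times[0,1]$ by collapsing $S^\Delta\times\{0\}$ to a point $o$. It is compact for the usual quotient metric
\[
e\big((a,u),(b,v)\big):=\big(\rho(a,b)\vee|u-v|\big)\wedge(u+v).
\]
The \emph{height} $u$ of $(a,u)$ is its distance to $o$. Clearly
\begin{equation}\label{eqBack}
e\big((a,u),(b,v)\big)<u\quad\Longrightarrow\quad\rho(a,b)\leq e\big((a,u),(b,v)\big).
\end{equation}
Define $\pi:E\to S^\Delta$ by $\pi(a,u):=a$ for $u>0$ and $\pi(o):=\Delta$. This map is continuous on $E\setminus\{o\}$, hence Borel. Let $\D(E)$ be the space of cadlag maps from $\R_+$ to $E$.

\begin{definition}[Lift]
For $x:\R_+\to S^\Delta$, set
\[
m_s(x):=\inf_{r\leq s}\rho(x_r,\Delta),\qquad\widehat x_s:=\big(x_s,m_s(x)\big)\in E.
\]
\end{definition}

Lifting commutes with composition by any $\lambda\in\widetilde\Lambda$, and
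\begin{equation}\label{eqLip}
|m_s(x)-m_s(y)|\leq e(\widehat x_s,\widehat y_s)\leq\sup_{r\leq s}\rho(x_r,y_r).
\end{equation}
For $x\in\Dloc(S)$, the function $m(x)$ is non-increasing, right-continuous, and positive exactly on $[0,\xi(x))$. It is bounded away from $0$ on $[0,t)$ if and only if $t\in I(x)$.

\begin{lemma}\label{lmLift}~
\begin{enumerate}
\item[i)] The lift maps $\Dloc(S)$ injectively into $\D(E)$, and $\sigma(\widehat X_s,\,s\geq0)=\Fc$.
\item[ii)] Let $y^k\in\Dloc(S)$, and suppose that $\widehat y^k\to z\in\D(E)$ uniformly on bounded intervals. Then $z=\widehat x$ for some $x\in\Dloc(S)$, and $\sup_{s\leq t}\rho(x_s,y^k_s)\to0$ for all $t\in I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) To see that $\widehat x$ is cadlag, we need only check the left limit at $\xi(x)\in(0,\infty)$. If $\xi(x)\in I(x)$, both coordinates have one. Otherwise $m_s(x)\to0$ as $s\uparrow\xi(x)$, so $\widehat x_s\to o$. The other claims hold because $x_s=\pi(\widehat x_s)$, and because the infimum defining $m_s(x)$ may be restricted to rational $r$ and $r=s$.

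ii) Put $x_s:=\pi(z_s)$ and let $u_s$ be the height of $z_s$. The function $u=\lim_km(y^k)$ is non-increasing and cadlag, so it is positive exactly on some interval $[0,\zeta)$. By \eqref{eqBack},
\begin{equation}\label{eqLocUnif}
y^k\to x\text{ uniformly for $\rho$ on each bounded interval where }\inf u>0.
\end{equation}
Hence $m_s(x)=\lim_km_s(y^k)=u_s$ for $s<\zeta$. For $s\geq\zeta$ we have $x_s=\Delta$ and $m_s(x)=0=u_s$. So $z=\widehat x$.

As $\pi$ is continuous off $o$ and $m(x)>0$ on $[0,\zeta)$, the path $x$ is cadlag in $S$ on this interval. If $0<\zeta<\infty$ and $\{x_s\}_{s<\zeta}\Subset S$, then $z_{\zeta-}\neq o$, so $x_{\zeta-}$ exists. Thus $x\in\Dloc(S)$ and $\xi(x)=\zeta$.

For $t<\zeta$, the last claim is \eqref{eqLocUnif}. If $t=\zeta\in I(x)$, then \eqref{eqLocUnif} applies on $[0,t)$, so $\inf_{s<t}\rho(y^k_s,\Delta)$ is bounded away from $0$ for large $k$. Since $m_t(y^k)\to0$, we must have $y^k_t\to\Delta=x_t$.
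\end{proof}

\subsection{Connection with the global topology}\label{secGlobal}

We give $\D(E)$ its usual Skorokhod topology. The following facts hold for every compact metric space $(E,e)$. The references are to Chapter 3 of Ethier and Kurtz \cite{EK86}.
\begin{enumerate}
\item[(F1)] $\D(E)$ is Polish, and the coordinates generate its Borel $\sigma$-algebra (Theorem 5.6 and Proposition 7.1).
\item[(F2)] $z^k\to z$ if and only if there are $\lambda^k\in\Lambda$ such that $\sup_{s\leq t}e(z_s,z^k_{\lambda^k_s})\to0$ and $\|\log\dot\lambda^k\|_t\to0$ for all $t$. The same holds with $\widetilde\Lambda$ and $\|\lambda^k-\id\|_t$ (Proposition 5.3 and Remark 5.4).
\item[(F3)] Let $w'(z,\delta,T)$ be the infimum of the $e$-oscillation of $z$ over $\delta$-subdivisions with $t_N\geq T$. A set $A\subset\D(E)$ has compact closure if and only if $\sup_{z\in A}w'(z,\delta,T)\to0$ as $\delta\to0$, for all $T>0$ (Theorem 6.3).
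\end{enumerate}

\begin{proposition}[Closed embedding]\label{propEmb}
The lifts of the paths of $\Dloc(S)$ form a closed subset of $\D(E)$. Each of the conditions a) and b) of Theorem \ref{thmTop} is equivalent to $\widehat x^k\to\widehat x$ in $\D(E)$.
\end{proposition}

\begin{proof}
Suppose that $\widehat x^k\to z$. Take $\lambda^k\in\Lambda$ from (F2) and apply Lemma \ref{lmLift} ii) to $y^k:=x^k\circ\lambda^k$. We get $z=\widehat x$ for a unique $x\in\Dloc(S)$, and \eqref{eqConvRho} holds for $t\in I(x)$. So the range is closed, and $\widehat x^k\to\widehat x$ implies a). Next, a) implies b), since $\|\lambda-\id\|_t\leq t(\exp\|\log\dot\lambda\|_t-1)$.

Assume b). If $\xi(x)=\infty$, then $\widehat x^k\to\widehat x$ by \eqref{eqConvRho}, \eqref{eqLip} and (F2). If $\xi(x)<\infty$, fix $t\in I(x)$ and let $c_k$ be the supremum in \eqref{eqConvRho}. Let $\mu^k$ agree with $\lambda^k$ on $[0,t]$ and have slope $1$ afterwards. By \eqref{eqLip}, the distance between $\widehat x_s$ and $\widehat x^k_{\mu^k_s}$ is at most $c_k$ for $s\leq t$. For $s\geq t$ it is at most the sum of the two heights, hence at most $2m_t(x)+c_k$. Therefore
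\[
\limsup_{k\to\infty}\ \inf_{\mu\in\widetilde\Lambda}\ \sup_{s\geq0}\Big(|\mu_s-s|\vee e\big(\widehat x_s,\widehat x^k_{\mu_s}\big)\Big)\leq2m_t(x).
\]
Since $\xi(x)<\infty$, we have $\inf_{t\in I(x)}m_t(x)=0$. So the left-hand side vanishes, and (F2) gives $\widehat x^k\to\widehat x$.
\end{proof}

\section{Proofs of the results on the local topology}\label{secProofs}

\begin{proof}[Proof of Theorem \ref{thmTop}]
Pull back the topology of $\D(E)$ by the lift, which does not involve $d$. By Proposition \ref{propEmb}, this topology has the required convergent sequences and makes $\Dloc(S)$ homeomorphic to a closed subset of $\D(E)$. By (F1) and Lemma \ref{lmLift} i), it is Polish with Borel $\sigma$-algebra $\Fc$. It is unique because convergent sequences determine a metrisable topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmComp}]
The lift is a closed embedding, so $D$ has compact closure if and only if its image does. By (F3), it suffices to compare the two moduli, uniformly in $x$ and $\delta$. In both comparisons we end the subdivision at the first index $N$ with $(t_N,x_{t_N})\notin[0,t]\times K$, so that $x_{t_i}\in K$ for $i<N$.

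\medskip\noindent\emph{From $\omega'$ to $w'$.} Given $t,\eps>0$, let $K:=\{a:\rho(a,\Delta)\geq\eps\}$ and take $\eta$ from \eqref{eqUnif}. Then
\[
\omega'_{t,K,x}(\delta)<\eta\quad\Longrightarrow\quad w'(\widehat x,\delta,t)\leq2\eps.
\]
Indeed, take a subdivision witnessing the first inequality. On the cell starting at $t_i$ we have $\rho(x_{t_i},x_s)<\eps$. Hence $e(\widehat x_{t_i},\widehat x_s)\leq\eps$ there, by \eqref{eqLip} with $y_r:=x_{r\wedge t_i}$. If $t_N>t$ we are done. Otherwise $x_{t_N}\notin K$, so $\widehat x$ stays within $\eps$ of $o$ from time $t_N$ on, and we append the cell $[t_N,t+2\delta)$.

\medskip\noindent\emph{From $w'$ to $\omega'$.} Given $t$ and $K$, let $0<\eps\leq\rho(K,\Delta)/2$ and take $\eta\leq\eps$ from \eqref{eqUnif}. Then
\[
w'(\widehat x,\delta,t+1)<\eta\quad\Longrightarrow\quad\omega'_{t,K,x}(\delta)\leq2\eps.
\]
Again take a subdivision witnessing the first inequality. We show by induction on $i<N$ that
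\[
d(x_{t_i},x_s)\vee\rho(x_{t_i},x_s)<\eps\qquad\text{for }t_i\leq s<t_{i+1}.
\]
If this holds on the earlier cells, then $x$ stays within $\rho$-distance $\eps$ of $K$ on $[0,t_i]$, so $m_{t_i}(x)\geq\eps\geq\eta$. Now \eqref{eqBack} gives $\rho(x_{t_i},x_s)<\eta$ on the current cell, and \eqref{eqUnif} completes the induction. It follows that $t_N\leq\xi(x)$ and that the $d$-oscillation is at most $2\eps$.

\medskip\noindent\emph{Semi-continuity.} Let $x^k\to x$, with $\lambda^k$ as in b), and take a subdivision witnessing $\omega'_{t,K,x}(\delta)<c$. We may assume $t_N\in I(x)$. Otherwise $t_N=\xi(x)$ and $x$ is outside $K$ at times increasing to $t_N$, so we can move $t_N$ slightly to the left. The set $[0,t]\times K$ is closed in $\R_+\times S^\Delta$. So by \eqref{eqConv} at time $t_N$, for large $k$ the points $\lambda^k_{t_i}$ form a $\delta$-subdivision witnessing $\omega'_{t,K,x^k}(\delta)<c$.
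\end{proof}

\end{document}
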